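\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Coker}{\mathrm{Coker}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\Lambda\text{-}\underline{\mathrm{Mod}}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Concreteness of stable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence of a faithful functor from a stable category to the category of sets is studied. For the projectively stable module category of an arbitrary ring, a criterion is given in terms of submodules of free modules. Over a left noetherian ring it says that all such submodules are pure-projective, and for an artin algebra, that the algebra is torsionless-finite. The same method shows that a compactly generated triangulated category admits a faithful functor to sets if and only if it is pure semisimple. For these two classes of homotopy categories, this determines the exact range of Freyd's theorem that homotopy is not concrete.
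\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All rings in this paper are associative and unital, and modules are left modules. A category is said to be \texttt{concrete} if it admits a faithful functor to the category of sets. In 1970, Freyd~\cite{F1} proved that the homotopy category of spaces is not concrete. An algebraic form of the same phenomenon appears in Neeman's book~\cite[Appendix C]{N}: the abelianization of a derived category need not be well-powered. Later, Di Liberti and Loregian~\cite{DL} took up the general problem of how often, and why, a homotopy category fails to be concrete. They showed that it does fail whenever a homotopy group functor admits suitable analogs of Eilenberg--Mac~Lane spaces. This covers, among others, spectra and complexes of abelian groups.

These results go in one direction only, and they all rest on torsion modules with elements of arbitrarily large transfinite height. Such modules have to be found inside the category at hand. The hypothesis of~\cite{DL}, for instance, is never satisfied by a category linear over a field. We are not aware of an earlier necessary and sufficient condition in the settings considered below.

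It is tempting to believe that a homotopy category is concrete only for trivial reasons. The Eckmann--Hilton homotopy category of a ring $\Lambda$, i.e., the category $\St$ of all modules modulo projectives, shows that the picture is richer. The first example is $k[x]/(x^2)$, where $k$ is a field. Its stable category is that of vector spaces, and so is concrete, whereas its derived category turns out not to be. For a less degenerate example, take $\Z$. Martsinkovsky and Zangurashvili~\cite[Theorem 4.10]{MZ} showed that, over a left hereditary ring, kernels in the stable category exist and are represented by submodules. Together with a criterion of Freyd recalled below, this makes the stable category of $\Z$ concrete. On the other hand, we shall see that the stable category of $\Z[x]$ is not.

Our aim is to find the dividing line, both for stable module categories and for compactly generated triangulated categories. Theorem~\ref{criterion} gives a criterion for an arbitrary ring. The first main result, Theorem~\ref{main-ring}, says that the stable category of a left noetherian ring is concrete if and only if every submodule of a free module is pure-projective. For an artin algebra, this means that there are only finitely many indecomposable finitely generated torsionless modules. The second main result, Theorem~\ref{main-tria}, says that a compactly generated triangulated category is concrete if and only if its abelianization is well-powered, if and only if it is pure semisimple. Unstable homotopy categories in general, and triangulated categories that are merely well generated, are not treated here.

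The starting point is the method of~\cite{MZ}. There, a morphism in the stable category is studied through its weak kernel, and categorical properties become lifting and splitting properties of pushouts of short exact sequences. In~\cite{MZ} this serves to decide when the stable category is abelian. We use it to count generalized kernels. To produce many of them, we replace transfinite heights by a tree construction that needs nothing but one non-split telescope. The guessing argument in it is an elementary form of Shelah's black box (see~\cite{GT}). Decorating a tree with a countable direct system is an idea from the work of Sl\'avik--Trlifaj~\cite{ST} and \v{S}aroch~\cite{S} on approximations of modules.

Here is an outline of the paper. Section~\ref{Notation} fixes the terminology and recalls the criterion of Isbell and Freyd.

In Section~\ref{Kernels}, we describe generalized kernels in the stable category by pushouts, and obtain the criterion for an arbitrary ring.

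Section~\ref{Trees} contains the tree construction. It takes place in any additive category with coproducts.

In Section~\ref{Stable}, the construction is carried out inside a free module. As an application, an integrally closed domain has a concrete stable category precisely when it is a Dedekind domain or a field.

Section~\ref{Submodules} passes from countably generated submodules of free modules to arbitrary ones, and deals with artin algebras.

In Section~\ref{Triangulated}, the tree construction is applied to compact objects of a triangulated category.

The final Section~\ref{Main} assembles the main results and specializes them to group algebras and derived categories.

Background on purity may be found in~\cite{JL}, on artin algebras in~\cite{ARS}, and on triangulated categories in~\cite{N}.

\section{Notation and preliminaries}\label{Notation}

\textbf{Standing conventions}. Categories are locally small. We work in G\"odel--Bernays set theory with global choice, which is the setting of Theorem~\ref{freyd}; no additional set-theoretic hypotheses are used. The cardinality of $X$ is denoted by $|X|$, and the coproduct of copies of $X$ indexed by $I$ by $X^{(I)}$. An endomorphism is said to \texttt{fix} a submodule if it is the identity on that submodule.
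\medskip

The objects of $\St$ are all $\Lambda$-modules, and its morphisms are homomorphisms modulo those that factor through a projective. The class of $f$ is written $\underline{f}$. A module is \texttt{pure-projective} if it is a direct summand of a direct sum of finitely presented modules. A pure exact sequence ending in such a module splits. As in~\cite[Section 6]{MZ}, $M^{\sharp}$ denotes the quotient of $M$ by the intersection of the kernels of all linear forms on $M$. We call $M$ \texttt{torsionless} if $M = M^{\sharp}$. Any homomorphism from $M$ to a torsionless module factors through $M^{\sharp}$.

\begin{definition}
Let $f : X \to Y$ be a morphism in an additive category. Its \texttt{generalized kernel} $Z(f)$ is the class of all morphisms $g$ with codomain $X$ such that $fg = 0$. Two morphisms with domain $X$ are \texttt{similar} if their generalized kernels coincide. We say that $X$ has \texttt{few generalized kernels} if there is a set of morphisms with domain $X$ meeting every similarity class.
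\end{definition}

The next result is due to Isbell~\cite{I} (necessity) and Freyd~\cite{F2} (sufficiency).

\begin{theorem}\label{freyd}
An additive category is concrete if and only if each of its objects has few generalized kernels. \qed
\end{theorem}

Freyd's theorem is stated for categories with finite products. It requires that, for each $X$, there be only a set of classes of morphisms $g : W \to X$, two of them being identified if they equalize the same pairs. In an additive category this means that they belong to the same generalized kernels. Thus the class of $g$ is determined by the similarity classes it is annihilated by, and vice versa, so the two formulations agree. The necessity is easy to see directly. If $U$ is a faithful functor to sets, then $g \in Z(f)$ exactly when the image of $Ug$ lies in the subset of $UX$ on which $Uf$ and $U0$ agree. Hence that subset determines $Z(f)$.

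We shall also need the following elementary observation.

\begin{lemma}\label{fix}
Let $N$ be a direct summand of $\bigoplus_{i \in I} U_i$, with projection $p$ onto $N$. If a submodule $K$ of $N$ lies in $\bigoplus_{i \in J} U_i$ for some $J \subset I$, then $K$ is fixed by an endomorphism of $N$ with image in $p(\bigoplus_{i \in J} U_i)$. In particular, if $K$ and all $U_i$ are finitely generated, then $K$ is fixed by an endomorphism whose image lies in a finitely generated submodule of $N$.
\end{lemma}

\begin{proof}
Compose the inclusion of $N$, the projection to the summands indexed by $J$, and $p$.
\end{proof}

\section{Generalized kernels in the stable category}\label{Kernels}

In this section $\Lambda$ is an arbitrary ring. Given a homomorphism $f : X \to Y$, choose an epimorphism $Q \to Y$ with $Q$ free, and let $N$ be its kernel. Pulling back along $f$, we have a commutative diagram with exact rows
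\[
\xymatrix
 {
 0 \ar[r] & N \ar[r] \ar@{=}[d] & E_f \ar[r]^{\pi_f} \ar[d] & X \ar[r] \ar[d]^{f} & 0 \\
 0 \ar[r] & N \ar[r] & Q \ar[r] & Y \ar[r] & 0
 }
\]
whose top row will be denoted by $[f]$. The morphism $\underline{\pi_f}$ is a weak kernel of $\underline{f}$, and the required liftings exist already in the module category; compare~\cite[Lemmas 5.3 and 8.1]{MZ}.

\begin{lemma}\label{weak}
For $g : W \to X$, we have $\underline{f}\,\underline{g} = 0$ if and only if $g$ lifts over $\pi_f$. Consequently, $\underline{f}$ and $\underline{f'}$ are similar if and only if $\pi_f$ and $\pi_{f'}$ lift over each other.
\end{lemma}

\begin{proof}
The homomorphism $fg$ factors through a projective if and only if it lifts over $Q \to Y$. By the universal property of the pullback, this is equivalent to $g$ lifting over $\pi_f$. The second assertion follows since $\pi_f$ lifts over itself.
\end{proof}

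If $0 \to K \to P \to X \to 0$ is exact and $P$ is projective, then $P \to X$ lifts to a homomorphism $c : P \to E_f$. It restricts to some $a : K \to N$, and $[f]$ is the pushout of the given sequence along $a$. This allows us to express concreteness without reference to the stable category.

\begin{theorem}\label{criterion}
For any ring $\Lambda$, the following are equivalent:
\begin{enumerate}
 \item $\St$ is concrete;
 \smallskip
 \item for each infinite cardinal $\lambda$ there is an infinite cardinal $\mu$ with the following property: if $N$ is a submodule of a free module, then every submodule $K$ of $N$ with $|K| \leq \lambda$ is fixed by an endomorphism $\theta$ of $N$ with $|\theta(N)| \leq \mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Let $P$ be a free module of rank $\lambda$. Consider triples $(K,N,Q)$, where $Q = P \oplus P'$ with $P'$ free, $N$ is a submodule of $Q$, and $K$ is a submodule of $N \cap P$. For such a triple, the inclusion $P \subset Q$ induces $f : P/K \to Q/N$. We form $[f]$ using $Q \to Q/N$. The inclusion $P \subset Q$ gives a lifting $c : P \to E_f$ whose restriction to $K$ is the inclusion $K \subset N$.

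The submodules $K$ of $P$ form a set, and each $P/K$ has few generalized kernels by Theorem~\ref{freyd}. Hence there is an infinite cardinal $\mu \geq |P|$ such that each $\underline{f}$ as above is similar to some $\underline{f'}$ coming from a triple $(K,N',Q')$ with the same $K$ and with $|N'| \leq \mu$.

Now let $K \subset N$ be as in (2), with $N$ contained in a free module $Q$. At most $\lambda$ basis elements of $Q$ are involved in the elements of $K$. After enlarging $Q$, we may therefore assume that $(K,N,Q)$ is a triple of the above kind. Choose $(K,N',Q')$ as in the previous paragraph. By Lemma~\ref{weak}, there are homomorphisms $E_f \to E_{f'} \to E_f$ over $P/K$. Their composition $w$ restricts to an endomorphism $\theta_0$ of $N$ factoring through $N'$. Since $\pi_f w = \pi_f$, the homomorphism $h := wc - c$ maps $P$ into $N$. On $K$, it coincides with $\theta_0 - 1$. Let $p : N \to P$ be the restriction of the projection $Q \to P$, and set
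\[
\theta := \theta_0 - hp.
\]
Then $\theta$ fixes $K$, and $|\theta(N)| \leq |N'| \cdot |P| \leq \mu$.
\smallskip

(2) $\Rightarrow$ (1). Given $X$, choose an exact sequence $0 \to K \to P \to X \to 0$ with $P$ free, and let $\mu$ correspond to $\lambda := |P| + \aleph_0$. For any $f : X \to Y$, the sequence $[f]$ is the pushout along some $a : K \to N$, where $N$ is a submodule of a free module. Let $\theta$ be an endomorphism of $N$ fixing $a(K)$, with image $N_0$ of cardinality at most $\mu$. Then $a$ takes values in $N_0$, and we can form the pushout
\[
0 \to N_0 \to E_0 \overset{\pi_0}{\longrightarrow} X \to 0
\]
along $a : K \to N_0$. The inclusion $N_0 \to N$ and $\theta : N \to N_0$ both commute with~$a$. Thus they induce homomorphisms $E_0 \to E_f$ and $E_f \to E_0$ over $X$. By Lemma~\ref{weak}, $\underline{g} \in Z(\underline{f})$ if and only if $g$ lifts over $\pi_0$. Since $|E_0| \leq \lambda\mu$, there is only a set of possibilities for $\pi_0$, up to isomorphism. Hence $X$ has few generalized kernels, and Theorem~\ref{freyd} applies.
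\end{proof}

Lemma~\ref{fix} now yields

\begin{corollary}\label{sufficient}
Suppose there is a set $\mathcal{U}$ of modules such that every submodule of a free module is a direct summand of a direct sum of modules from $\mathcal{U}$. Then $\St$ is concrete. \qed
\end{corollary}

Taking $\mathcal{U} = \{\Lambda\}$, we recover the left hereditary case mentioned in the introduction.

\section{Telescopes and trees}\label{Trees}

Throughout this section we work in an additive category with coproducts. An object is \texttt{compact} if every morphism from it to a coproduct factors through a finite subcoproduct. Finitely generated modules are compact in the category of modules.

Fix a sequence
\[
K_0 \overset{\sigma_0}{\longrightarrow} K_1 \overset{\sigma_1}{\longrightarrow} K_2 \longrightarrow \ldots,
\]
and write $\sigma_{m,n} : K_n \to K_m$ for the compositions ($m \geq n$). Let $F := \bigoplus_n K_n$, with injections $e_n$ and projections $p_n$. The \texttt{telescope} of the sequence is the endomorphism $j$ of $F$ given by
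\[
j e_n = e_n - e_{n+1}\sigma_n.
\]
We say that the telescope \texttt{splits} if $j$ is a split monomorphism. Part (b) of the next lemma goes back to Bass~\cite{Ba}.

\begin{lemma}\label{telescope}
\begin{itemize}
 \item[(a)] If $h : F \to M$ satisfies $he_n = 0$ for almost all $n$, then $h = h'j$ for some $h' : F \to M$.
 \smallskip
 \item[(b)] If $K_0$ is compact and the telescope splits, then $\sigma_{n,0}$ factors through $\sigma_{n+1,0}$ for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Define $h'$ by the finite sums $h'e_n := \sum_{m \geq n} h e_m \sigma_{m,n}$.
\smallskip

(b) Let $rj = 1$. Then $re_n = e_n + re_{n+1}\sigma_n$ for all $n$, and therefore
\[
re_0 = \sum_{i \leq n} e_i\sigma_{i,0} + re_{n+1}\sigma_{n+1,0}.
\]
By compactness, $p_n r e_0 = 0$ for large $n$. For such $n$, applying $p_n$ gives $\sigma_{n,0} = -p_n r e_{n+1}\sigma_{n+1,0}$.
\end{proof}

Next we attach a tree to the sequence. Let $\kappa$ be an infinite cardinal and $D$ the set of ordered pairs of distinct elements of $\kappa$. A \texttt{node} is a finite sequence $s$ of elements of $D$; its length is denoted by $\ell(s)$. A \texttt{branch} is an infinite sequence $b = (b(0), b(1), \ldots)$ of elements of $D$, and $b|n$ is the node formed by its first $n$ terms. Let $B$ be the set of branches. Put
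\[
G := \bigoplus_{s} \bigoplus_{\alpha \in \kappa} K_{\ell(s)},
\]
where $s$ runs over all nodes, and denote the injections by $\iota_{s,\alpha}$. For a branch $b$, define $\psi_b : F \to G$ by
\[
\psi_b e_n := \iota_{b|n,\alpha} - \iota_{b|n,\beta}, \quad \text{where } (\alpha,\beta) = b(n).
\]
Finally, let $E := F \oplus G \oplus F^{(B)}$, with injections $x : F \to E$, $z : G \to E$, and $y_b : F \to E$ for $b \in B$. Define $d : F^{(B)} \to E$ by its components
\begin{equation}\label{d}
d_b := x + z\psi_b - y_b j.
\end{equation}
We refer to $d$ as the \texttt{tree morphism of width} $\kappa$.

The next two lemmas pull in opposite directions. The first says that $x$ factors through $j$ in any small quotient of the cokernel of $d$. The second says that it does not do so in the cokernel itself, unless the telescope splits.

\begin{lemma}\label{guess}
Let $t : E \to M$ satisfy $td = 0$. If $|\Hom(K_n,M)| < \kappa$ for all $n$, then $tx = vj$ for some $v : F \to M$.
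\end{lemma}

\begin{proof}
We construct a branch $b$ recursively. Suppose $b|n$ is known. The morphisms $tz\iota_{b|n,\alpha} : K_n \to M$, where $\alpha \in \kappa$, cannot be pairwise distinct. Let $b(n)$ be a pair of distinct indices for which they coincide. The resulting branch satisfies $tz\psi_b = 0$, and~\eqref{d} gives $tx = ty_b j$.
\end{proof}

\begin{lemma}\label{tails}
Suppose all $K_n$ are compact. If $x = uj + dw$ for some $u : F \to E$ and $w : F \to F^{(B)}$, then the telescope splits.
\end{lemma}

\begin{proof}
As $F$ is a countable coproduct of compact objects, $w$ factors through $F^{(B_0)}$ for a countable subset $B_0$ of $B$. List its elements, without repetition, as $b_0, b_1, \ldots$ For each $m$, choose $n_m$ so large that $b_m|n_m \neq b_l|n_m$ for all $l < m$. Then the nodes $b_m|n$ with $n \geq n_m$ are distinct for distinct pairs $(m,n)$. Hence we can define $\rho : G \to F$ as follows. If $n \geq n_m$ and $b_m(n) = (\alpha,\beta)$, set
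\[
\rho\,\iota_{b_m|n,\alpha} := -e_n.
\]
On all remaining summands of $G$, let $\rho$ be zero. Then $(1 + \rho\psi_{b_m})e_n = 0$ for all $n \geq n_m$. By Lemma~\ref{telescope}~(a), for each $b \in B_0$ there is $h_b : F \to F$ with $h_b j = 1 + \rho\psi_b$.

Define $r : E \to F$ by $rx = 1$, $rz = \rho$, $ry_b = h_b$ for $b \in B_0$, and $ry_b = 0$ for $b \notin B_0$. By~\eqref{d}, $rd_b = 0$ for all $b \in B_0$, and so $rdw = 0$. Therefore $1 = rx = ruj$.
\end{proof}

\section{Telescopes in the stable category}\label{Stable}

To bring the tree into the scope of Theorem~\ref{criterion}, we have to embed the cokernel of $d$ in a free module. This is done by comparing it with the tree of a constant sequence. The ring $\Lambda$ is still arbitrary.

\begin{proposition}\label{countable}
If $\St$ is concrete, then every countably generated submodule of a free module is a direct summand of a direct sum of finitely generated modules.
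\end{proposition}

\begin{proof}
Let $L$ be a countably generated submodule of a free module $P$. Write $L$ as the union of a chain $K_0 \subset K_1 \subset \ldots$ of finitely generated submodules. The telescope of this chain gives an exact sequence
\[
0 \to F \overset{j}{\longrightarrow} F \to L \to 0,
\]
and it suffices to show that it splits. Let $\mu$ correspond to $\lambda := |F| + \aleph_0$ in Theorem~\ref{criterion}. Choose $\kappa > \mu$, let $d$ be the tree morphism of width $\kappa$, and let $q : E \to N$ be its cokernel.

The composition of $d$ with the projection $E \to F^{(B)}$ is $-j^{(B)}$, which is a monomorphism with cokernel $L^{(B)}$. Hence $d$ is a monomorphism, and we have an exact sequence, the top row of the diagram
\[
\xymatrix
 {
 0 \ar[r] & F \oplus G \ar[r] \ar[d] & N \ar[r] \ar[d] & L^{(B)} \ar[r] \ar[d] & 0 \\
 0 \ar[r] & F_P \oplus G_P \ar[r] & N_P \ar[r] & P^{(B)} \ar[r] & 0
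 }
\]
The bottom row is obtained in the same way from the constant sequence $P = P = \ldots$, and the vertical maps are induced by the inclusions $K_n \subset P$. The outer terms of the bottom row are direct sums of copies of $P$, so $N_P$ is free. The outer vertical maps are monomorphisms, and hence so is the middle one. Thus $N$ is a submodule of a free module.

By the choice of $\mu$, there is an endomorphism $\theta$ of $N$ fixing $qx(F)$, whose image $M$ has cardinality at most $\mu$. As $K_n$ is finitely generated, $|\Hom(K_n,M)| \leq \mu < \kappa$. Applying Lemma~\ref{guess} to $\theta q : E \to M$, we have
\[
qx = \theta qx = vj
\]
for some $v : F \to N$.

We claim that $v$ lifts over $q$. It is enough to lift each $ve_n : K_n \to N$. The image of $K_n$ in $L^{(B)}$ is finitely generated, so it lies in $K_m^{(B)}$ for some $m$. Therefore the composition $K_n \to N \to L^{(B)}$ lifts to the summand $F^{(B)}$ of $E$. The difference between $ve_n$ and the resulting map $K_n \to E \to N$ takes values in the submodule $F \oplus G$ of $N$, and so it lifts to $E$ as well. This proves the claim.

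Thus $v = qu$ for some $u : F \to E$, and $q(x - uj) = 0$. Since $d$ is a kernel of $q$, we have $x - uj = dw$ for some $w$. By Lemma~\ref{tails}, the telescope splits.
\end{proof}

For commutative rings, this is already a strong restriction.

\begin{proposition}\label{commutative}
Let $R$ be a commutative ring with a concrete stable category.
\begin{itemize}
 \item[(a)] If $R$ is a domain, then it is noetherian.
 \smallskip
 \item[(b)] $R$ has no regular sequence of length two.
\end{itemize}
\end{proposition}

\begin{proof}
(a) It suffices to show that a nonzero countably generated ideal $I$ is finitely generated. Choose $0 \neq a \in I$. By Proposition~\ref{countable} and Lemma~\ref{fix}, $a$ is fixed by an endomorphism $\theta$ of $I$ whose image lies in a finitely generated ideal contained in $I$. For $c \in I$ we have $a\theta(c) = c\theta(a) = ac$. Hence $\theta$ is the identity, and $I$ is finitely generated.
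\smallskip

(b) Suppose $a$ is a non-zerodivisor of $R$, and $c$ is a non-zerodivisor and a non-unit of $\bar{R} := R/aR$. Let $M := \bar{R}[c^{-1}]/\bar{R}$. Map the free module $Q$ with basis $q_1, q_2, \ldots$ onto $M$ by sending $q_n$ to the class of $c^{-n}$. The kernel $N$ is generated by $cq_1$ and the elements $aq_n$ and $cq_{n+1} - q_n$, so it is countably generated. As in (a), $aq_1$ is fixed by an endomorphism $\theta$ of $N$ whose image lies in the span $Q_m$ of $q_1, \ldots, q_m$, for some~$m$.

Given $q \in Q$, choose $i$ such that $c^i q \in N$. Then $c^i\theta(aq) = a\theta(c^i q)$. Since $c$ is a non-zerodivisor on $Q/aQ$, we have $\theta(aq) = a\tilde{\theta}(q)$ for a unique $\tilde{\theta}(q) \in Q$. The map $\tilde{\theta}$ is an endomorphism of $Q$ which extends $\theta$, fixes $q_1$, and has image in $Q_m$. It induces an endomorphism of $M$ which fixes the nonzero class of $c^{-1}$, and whose image is annihilated by $c^m$. But $M = c^m M$, so that image is zero, a contradiction.
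\end{proof}

\begin{corollary}\label{dedekind}
The stable category of an integrally closed domain is concrete if and only if the domain is a Dedekind domain or a field.
\end{corollary}

\begin{proof}
The ``if'' part follows from Corollary~\ref{sufficient}. Conversely, the domain is noetherian by Proposition~\ref{commutative}~(a). If it had a prime $\mathfrak{p}$ of height two, we could take $0 \neq a \in \mathfrak{p}$. The associated primes of $R/aR$ have height one, since $R$ is integrally closed, so some $c \in \mathfrak{p}$ avoids all of them. This contradicts Proposition~\ref{commutative}~(b).
\end{proof}

\section{Submodules of free modules}\label{Submodules}

We now remove the countability assumption, for left noetherian rings. For a submodule $N$ of $\Lambda^{(I)}$ and a subset $J$ of $I$, set $N_J := N \cap \Lambda^{(J)}$. The first step is a variant of an argument of Raynaud and Gruson~\cite{RG} on Mittag-Leffler modules.

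\begin{lemma}\label{pure}
Let $\Lambda$ be left noetherian, and suppose that all countably generated submodules of $N \subset \Lambda^{(I)}$ are pure-projective. Then each element of $I$ belongs to a countable subset $J$ such that $N_J$ is pure in $N$.
\end{lemma}

\begin{proof}
We claim that each finitely generated $L \subset N$ is contained in a finitely generated $L' \subset N$ with the following property: for every finitely generated $L''$ with $L' \subset L'' \subset N$, there is a homomorphism $L'' \to L'$ that is the identity on $L$. If not, we can construct a chain $L = L_0 \subset L_1 \subset \ldots$ of finitely generated submodules of $N$ such that no homomorphism $L_{n+1} \to L_n$ is the identity on $L$. The union of the chain is pure-projective. By Lemma~\ref{fix}, it has an endomorphism fixing $L$ with image in some $L_n$. Restricting it to $L_{n+1}$, we get a contradiction.

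For a finite subset $H$ of $I$, the module $N_H$ is finitely generated. Choose a finite subset $H'$ with $(N_H)' \subset N_{H'}$. The given element of $I$ belongs to a countable set $J$ which contains $H'$ for each of its finite subsets $H$. Consider a finite system of linear equations with constants in $N_J$, solvable in $N$. The constants lie in $L := N_H$ for some finite $H \subset J$, and a solution lies in some finitely generated $L'' \supset L'$. The homomorphism $L'' \to L' \subset N_J$ carries it to a solution in $N_J$.
\end{proof}

\begin{proposition}\label{all}
Let $\Lambda$ be left noetherian, and suppose that all countably generated submodules of free modules are pure-projective. Then every submodule of a free module is a direct sum of countably generated pure-projective modules.
\end{proposition}

\begin{proof}
Let $N \subset \Lambda^{(I)}$. We construct a continuous increasing chain $(J_\alpha)$ of subsets of $I$, starting with the empty set and ending with $I$, such that each $N_{J_\alpha}$ is pure in $N$ and each $J_{\alpha+1} \setminus J_\alpha$ is countable. At limit ordinals we take unions, which preserves purity. Suppose $J_\alpha \neq I$ has been constructed. The coordinate projection embeds $N/N_{J_\alpha}$ in $\Lambda^{(I \setminus J_\alpha)}$. Lemma~\ref{pure}, applied to this embedding, gives a nonempty countable set $J \subset I \setminus J_\alpha$ such that $N_{J_\alpha \cup J}/N_{J_\alpha}$ is pure in $N/N_{J_\alpha}$. Since $N_{J_\alpha}$ is pure in $N$, so is $N_{J_\alpha \cup J}$. Set $J_{\alpha+1} := J_\alpha \cup J$.

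Each quotient $N_{J_{\alpha+1}}/N_{J_\alpha}$ embeds in a free module of countable rank. It is therefore countably generated, and hence pure-projective. Thus the pure inclusions $N_{J_\alpha} \subset N_{J_{\alpha+1}}$ split, and $N$ is the direct sum of the quotients.
\end{proof}

Now let $\Lambda$ be an artin algebra, and $\cL$ the class of finitely generated torsionless modules. These are precisely the finitely generated submodules of free modules. Following Ringel~\cite{R}, we call $\Lambda$ \texttt{torsionless-finite} if $\cL$ contains only finitely many indecomposables, up to isomorphism. The next statement is known in substance: see~\cite{FN} for results of this type on functorially finite subcategories. We include a proof, which follows Auslander's argument~\cite{A} for the whole module category.

\begin{proposition}\label{artin}
For an artin algebra $\Lambda$, the following are equivalent:
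\begin{enumerate}
 \item every submodule of a free module is pure-projective;
 \smallskip
 \item $\Lambda$ is torsionless-finite.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) $\Rightarrow$ (2). Suppose $\cL$ has infinitely many indecomposables. Call a homomorphism $a : P \to X$, where $P$ and $X$ are indecomposables in $\cL$, persistent if infinitely many pairwise non-isomorphic indecomposables $Y \in \cL$ admit a homomorphism $g : X \to Y$ with $ga \neq 0$. There are only finitely many indecomposable projectives, so the identity of one of them, say $K_0$, is persistent.

Let $a : K_0 \to X$ be persistent. Take a left almost split homomorphism $X \to X'$ of finitely generated modules~\cite[Chapter V]{ARS}, compose it with $X' \to (X')^{\sharp}$, and decompose $(X')^{\sharp}$ into indecomposables $X_i \in \cL$. None of the components $X \to X_i$ is an isomorphism, since $X \to X'$ is not a split monomorphism. Every homomorphism from $X$ to an indecomposable $Y \in \cL$ not isomorphic to $X$ factors through $(X')^{\sharp}$. Hence one of the finitely many compositions $K_0 \to X \to X_i$ is persistent. Iterating, we obtain a sequence of non-isomorphisms $\sigma_n : K_n \to K_{n+1}$ between indecomposables in $\cL$, with $\sigma_{n,0} \neq 0$ for all $n$.

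Let $K$ be the colimit of this sequence. We show that $K$ embeds in a free module. A finitely generated submodule of $K$ is finitely presented, so its inclusion factors through some $K_n$, and it belongs to $\cL$. Given $0 \neq m \in K$, write $K$ as the union of a chain $L_0 \subset L_1 \subset \ldots$ in $\cL$ with $m \in L_0$. The modules $\Hom(L_n,\Lambda)$ have finite length over the center of $\Lambda$, so they form a Mittag-Leffler inverse system. Therefore, for large $n$, the restriction to $L_0$ of any linear form on $L_n$ extends to $K$. As $L_n$ is torsionless, some linear form on $K$ does not vanish on $m$. Thus $K$ embeds in a product of copies of $\Lambda$, which is projective by a theorem of Chase~\cite[Theorem 3.3]{C}.

By (1), the pure exact sequence $0 \to F \overset{j}{\to} F \to K \to 0$ splits. Lemma~\ref{telescope}~(b) gives $n$ and $t : K_{n+1} \to K_n$ such that $(1 - t\sigma_n)\sigma_{n,0} = 0$. Since $\sigma_n$ is not a split monomorphism, $t\sigma_n$ is a non-unit of the local ring $\End(K_n)$. Hence $\sigma_{n,0} = 0$, a contradiction.
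\smallskip

(2) $\Rightarrow$ (1). Let $U$ be the direct sum of the indecomposables in $\cL$, and $\Gamma := \End(U)$. A submodule $N$ of a free module is a directed union of modules in $\cL$. Therefore $\Hom(U,N)$ is a flat $\Gamma$-module, and the evaluation map $\Hom(U,N) \otimes_\Gamma U \to N$ is an isomorphism. Since $\Gamma$ is artinian, $\Hom(U,N)$ is projective. It follows that $N$ is a direct summand of a direct sum of copies of $U$.
\end{proof}

\section{Telescopes in a triangulated category}\label{Triangulated}

In this section $\T$ is a compactly generated triangulated category. Thus $\T$ has coproducts, its full subcategory $\T^c$ of compact objects is skeletally small, and every nonzero object receives a nonzero morphism from a compact one. We call $\T$ \texttt{pure semisimple} if each object is a direct summand of a coproduct of compact objects; see~\cite{Be} and~\cite{K} for this notion. The \texttt{abelianization} of $\T$ is the abelian category of finitely presented additive functors $\T^{\mathrm{op}} \to \mathrm{Ab}$; see~\cite[Chapter 5]{N}.

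\begin{lemma}\label{abelianization}
The abelianization of $\T$ is well-powered if and only if each object of $\T$ has few generalized kernels.
\end{lemma}

\begin{proof}
The subobjects of $\Hom(-,X)$ in the abelianization are the images of the natural transformations $\Hom(-,g)$, where $g : W \to X$. If $W \overset{g}{\to} X \overset{f}{\to} Y \to \Sigma W$ is a triangle, then this image is $Z(f)$. Every $g$, and also every $f$, is part of such a triangle. Hence the subobjects of $\Hom(-,X)$ are exactly the generalized kernels of morphisms with domain $X$. It remains to note that each object of the abelianization is a quotient of a representable functor, and that subobjects of a quotient are determined by their preimages.
\end{proof}

Here is the counterpart of Proposition~\ref{countable}.

\begin{proposition}\label{tria-split}
If each object of $\T$ has few generalized kernels, then the telescope of every sequence of compact objects splits.
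\end{proposition}

\begin{proof}
Fix a sequence $(K_n)$ of compact objects. For each infinite cardinal $\kappa$, complete the tree morphism of width $\kappa$ to a triangle
\[
F^{(B)} \overset{d}{\longrightarrow} E \overset{q_\kappa}{\longrightarrow} N_\kappa \longrightarrow \Sigma F^{(B)},
\]
and set $f_\kappa := q_\kappa x : F \to N_\kappa$. The domain $F$ does not depend on $\kappa$ and has few generalized kernels. Hence there is $\kappa_0$ such that $f_\kappa$ is similar to $f_{\kappa_0}$ for arbitrarily large $\kappa$. Choose such a $\kappa$ exceeding $|\Hom(K_n,N_{\kappa_0})|$ for all $n$.

The morphism preceding $f_\kappa$ in a triangle belongs to $Z(f_\kappa) = Z(f_{\kappa_0})$. Therefore $f_{\kappa_0} = \theta f_\kappa$ for some $\theta : N_\kappa \to N_{\kappa_0}$. Applying Lemma~\ref{guess} to $\theta q_\kappa$, we have $f_{\kappa_0} = vj$ for some $v : F \to N_{\kappa_0}$.

From now on, $d$, $E$, and $x$ refer to the tree of width $\kappa_0$. For a compact object $C$, the map $\Hom(C,j)$ is the telescope of the sequence of abelian groups $\Hom(C,K_n)$, and so is injective. The component of $d$ in $F^{(B)}$ is $-j^{(B)}$, so $\Hom(C,d)$ is injective as well. Since $\T^c$ is closed under shifts, the long exact sequence shows that $\Hom(C,q_{\kappa_0})$ is surjective for all compact $C$. As $F$ is a coproduct of compact objects, $v = q_{\kappa_0}u$ for some $u : F \to E$. Now $q_{\kappa_0}(x - uj) = 0$, so $x - uj = dw$ for some $w$. Lemma~\ref{tails} completes the proof.
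\end{proof}

To pass from telescopes to arbitrary objects, we use the theorem of Bass~\cite{Ba} on perfect rings, in its version for rings with several objects (\cite{H}, \cite[Appendix B]{JL}).

\begin{theorem}\label{bass}
Let $\mathbf{C}$ be a skeletally small additive category. Suppose that, for every sequence $K_0 \to K_1 \to \ldots$ in $\mathbf{C}$, the morphism $\sigma_{n,0}$ factors through $\sigma_{n+1,0}$ for all large $n$. Then every flat additive functor $\mathbf{C}^{\mathrm{op}} \to \mathrm{Ab}$ is projective. \qed
\end{theorem}

The hypothesis is the descending chain condition on cyclic subfunctors of the functors $\Hom(K_0,-)$. The following consequence is standard; compare~\cite[Theorem~2.10]{K}.

\begin{corollary}\label{tria-pss}
If the telescope of every sequence of compact objects splits, then $\T$ is pure semisimple.
\end{corollary}

\begin{proof}
For $X \in \T$, let $h_X$ be the restriction of $\Hom(-,X)$ to $\T^c$. This functor is cohomological, and hence flat~\cite[Lemma 2.7]{K}. By Lemma~\ref{telescope}~(b) and Theorem~\ref{bass}, it is projective. Choose a coproduct $C$ of compact objects and a morphism $C \to X$ inducing an epimorphism $h_C \to h_X$. A splitting of this epimorphism gives an idempotent endomorphism of $h_C$. By Yoneda's lemma, $\End(C) \to \End(h_C)$ is an isomorphism, and idempotents split in $\T$~\cite[Proposition 1.6.8]{N}. Thus $C$ has a direct summand $C'$ for which $h_{C'} \to h_X$ is an isomorphism. Since $\T$ is compactly generated, $C' \to X$ is an isomorphism.
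\end{proof}

\section{Main theorems}\label{Main}

All the ingredients are now in place. We begin with stable module categories.

\begin{theorem}\label{main-ring}
For a left noetherian ring $\Lambda$, the following are equivalent:
\begin{enumerate}
 \item $\St$ is concrete;
 \smallskip
 \item every countably generated submodule of a free module is pure-projective;
 \smallskip
 \item every submodule of a free module is pure-projective;
 \smallskip
 \item every submodule of a free module is a direct sum of countably generated modules.
\end{enumerate}
If $\Lambda$ is an artin algebra, these conditions hold if and only if $\Lambda$ is torsionless-finite.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). This is Proposition~\ref{countable}, as finitely generated modules are finitely presented.
\smallskip

(2) $\Rightarrow$ (3) and (2) $\Rightarrow$ (4). Both follow from Proposition~\ref{all}.
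\smallskip

(3) $\Rightarrow$ (1) and (4) $\Rightarrow$ (1). Apply Corollary~\ref{sufficient}, with $\mathcal{U}$ a set of representatives of the countably generated modules.
\smallskip

The last assertion is Proposition~\ref{artin}.
\end{proof}

\begin{corollary}
The stable category of a self-injective artin algebra is concrete if and only if the algebra is of finite representation type. In particular, for a finite group and a field of characteristic $p > 0$, the stable category of the group algebra is concrete if and only if the Sylow $p$-subgroups are cyclic.
\end{corollary}

\begin{proof}
Over a self-injective artin algebra, all modules are torsionless. By Higman's theorem~\cite{Hi}, the group algebra is of finite representation type precisely when the Sylow $p$-subgroups are cyclic.
\end{proof}

\begin{example}
Outside the self-injective case, the representation type is not the right invariant. Over an artin algebra with radical square zero, an indecomposable module in $\cL$ is projective or simple. Thus the wild algebra $k[x,y,z]/(x,y,z)^2$ has a concrete stable category, while the tame algebra $k[x,y]/(x^2,y^2)$ does not.
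\end{example}

We turn to triangulated categories.

\begin{theorem}\label{main-tria}
For a compactly generated triangulated category $\T$, the following are equivalent:
\begin{enumerate}
 \item $\T$ is concrete;
 \smallskip
 \item the abelianization of $\T$ is well-powered;
 \smallskip
 \item the telescope of every sequence of compact objects splits;
 \smallskip
 \item $\T$ is pure semisimple;
 \smallskip
 \item the functor $\Hom(C,-)$ is faithful, where $C$ is the coproduct of a set of representatives of the compact objects.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Combine the ``only if'' part of Theorem~\ref{freyd} with Lemma~\ref{abelianization}.
\smallskip

(2) $\Rightarrow$ (3). This follows from Lemma~\ref{abelianization} and Proposition~\ref{tria-split}.
\smallskip

(3) $\Rightarrow$ (4). This is Corollary~\ref{tria-pss}.
\smallskip

(4) $\Rightarrow$ (5). Each object is a direct summand of a coproduct of copies of $C$. Hence a morphism annihilated by $\Hom(C,-)$ is zero.
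\smallskip

(5) $\Rightarrow$ (1). Immediate.
\end{proof}

\begin{remark}
In other words, if any set-valued functor on $\T$ is faithful, additive or not, then the obvious one is. An accessible category is concrete, and so is a category with a generating or a cogenerating set. Thus $\T$ has none of these properties unless it is pure semisimple. For spectra, or for complexes of abelian groups, multiplication by a prime on the unit object gives a sequence violating Lemma~\ref{telescope}~(b). This recovers the corresponding examples in~\cite{DL}.
\end{remark}

We finish with unbounded derived categories.

\begin{corollary}\label{derived}
\begin{itemize}
 \item[(a)] The derived category of a commutative ring is concrete if and only if the ring is a finite product of fields.
 \smallskip
 \item[(b)] The derived category of a connected finite-dimensional algebra over an algebraically closed field is concrete if and only if the algebra is iterated tilted of Dynkin type.
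\end{itemize}
\end{corollary}

\begin{proof}
(a) Over a finite product of fields, cohomology is a faithful functor. Conversely, suppose the derived category of $R$ is concrete. By Theorem~\ref{main-tria}, Lemma~\ref{telescope}~(b) applies to all sequences of perfect complexes. The sequences $R \to R \to \ldots$ show that $R$ has the descending chain condition on principal ideals.

Next, let $a \in R$ satisfy $a^2 = 0$. Let $K_n$ be the complex with $R$ in homological degrees $0, \ldots, n$ and with all differentials given by $a$, and let $\sigma_n$ be the inclusions. For large $n$, there is a chain map $t = (t_i) : K_{n+1} \to K_n$ such that $t\sigma_{n+1,0}$ is homotopic to $\sigma_{n,0}$. Then $t_0 \equiv 1$ modulo $a$, so $at_0 = a$. Commutation with the differentials gives $at_i = at_{i-1}$ for $1 \leq i \leq n$, and also $at_n = 0$. Hence $a = 0$, and $R$ is reduced.

For any $a \in R$, the chain condition gives $a^n(1 - ac) = 0$ for some $n$ and $c$. As $R$ is reduced, $a(1 - ac) = 0$, i.e., $R$ is von Neumann regular. The chain condition also excludes infinite sets of orthogonal idempotents, so $R$ is a finite product of fields.
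\smallskip

(b) By a theorem of Beligiannis~\cite[Theorem 12.20]{Be}, the derived category of such an algebra is pure semisimple if and only if the algebra is iterated tilted of Dynkin type. Now apply Theorem~\ref{main-tria}.
\end{proof}

\end{document}
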